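\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\SymSeq}{\mathsf{SymSeq}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\title{When bar constructions calculate Quillen homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

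Quillen homology of an algebra $X$ over an augmented operad $\cO$ is the total left derived functor $\LL Q(X)$ of the indecomposables functor $Q=I\circ_\cO(-)$. Calculations usually begin by trading the cofibrant replacement in this definition for the simplicial bar construction $\BAR(I,\cO,X)$. Harper \cite[Theorem 1.1]{H} justified this in symmetric spectra and in chain complexes over a field of characteristic zero, under the hypothesis that $\BAR(\cO,\cO,X)$ is objectwise cofibrant. Over a general commutative ring he assumes in addition that $\cO$-algebras form a model category \cite[Section 7]{H}. In this paper we weaken both hypotheses, and we determine how far they can be weakened.

We work in two contexts. In the \emph{spectral context} the base category is $\Mod_R$, for a commutative symmetric ring spectrum $R$; taking $R=S$ gives symmetric spectra. In the \emph{chain context} it is the category $\Ch_\kk$ of unbounded chain complexes over any commutative ring $\kk$. We write $\C$ for either the base category or the category $\SymSeq$ of symmetric sequences in it. An \emph{$\cO$-algebra} means an $\cO$-algebra in $\C$, so every statement about algebras also covers left $\cO$-modules. An algebra is \emph{cofibrant} if maps out of it lift through all algebra maps that are acyclic fibrations in $\C$; this makes sense without a model structure on algebras. An operad is \emph{reduced} if $\cO[0]=*$ and $\cO[1]=I[1]$.

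\begin{defn}
A symmetric sequence $M$ is \emph{derivable} if $M\circ(-)$ preserves weak equivalences between cofibrant objects of the base category. An object $V\in\C$ is \emph{$M$-regular} if $M\circ cV\to M\circ V$ is a weak equivalence, where $cV\to V$ is a functorial cofibrant replacement in $\C$.
\end{defn}

By Ken Brown's lemma, an operad is derivable whenever its algebras have the transferred model structure. In particular, every operad in the spectral context is derivable. Our main theorem is the following.

\begin{thm}\label{main}
Let $\cO$ be a derivable augmented operad, in either context. Then $\LL Q$ exists, and there is a natural map
\[
\theta_X\colon \LL Q(X)\longrightarrow|\BAR(I,\cO,X)|
\]
in the homotopy category of $\C$, defined for every $\cO$-algebra $X$. It is an isomorphism in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is cofibrant.
\item[(b)] The objects $X,\ \cO\circ X,\ \cO\circ\cO\circ X,\dots$ are $\cO$-regular.
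\item[(c)] $\cO$ is reduced, and $\theta$ is an isomorphism for the trivial algebra with the same underlying object as $X$.
\end{itemize}
\end{thm}

\begin{rem}
If $\cO\circ V$ is a cofibrant algebra, then $V=Q(\cO\circ V)$ is cofibrant in $\C$, and hence $\cO$-regular. So Harper's hypothesis implies (b). Case (a) needs no cofibrancy or flatness of $\cO$. For reduced operads, (c) is the weakest possible hypothesis on the underlying object of $X$, since any such hypothesis must apply to the trivial algebra.
\end{rem}

The one remaining condition on the operad is also necessary, and it can be read off from the symmetric group actions. Recall that a module over a finite group is \emph{cohomologically trivial} if the Tate cohomology of every subgroup with coefficients in it vanishes.

\begin{thm}\label{sharp}
For a reduced operad $\cO$ in $\Ch_\kk$, the following are equivalent.
\begin{itemize}
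\item[(i)] $\cO$ is derivable.
\item[(ii)] $Q$ preserves weak equivalences between cofibrant algebras.
\item[(iii)] $|\BAR(I,\cO,-)|$ preserves weak equivalences between cofibrant algebras.
\end{itemize}
If $\cO$ has zero differential, they are also equivalent to:
\begin{itemize}
\item[(iv)] Each $\cO[t]$ is degreewise a cohomologically trivial $\Sigma_t$-module.
\end{itemize}
\end{thm}

Outside the range of Theorem \ref{main}, therefore, the bar construction of a reduced operad does not calculate any functor on the homotopy category, even on cofibrant algebras. For example, the non-unital commutative operad satisfies (iv) exactly when $\kk$ is a $\mathbb{Q}$-algebra.

The statement one would most like is that $\theta_X$ is an isomorphism for every $X$. The next theorem says exactly when this holds.

\begin{thm}\label{all}
For a reduced operad $\cO$ in either context, the following are equivalent.
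\begin{itemize}
\item[(i)] $\cO\circ(-)$ preserves all weak equivalences in $\C$.
\item[(ii)] $\cO$ is derivable and $\theta_X$ is an isomorphism for every $\cO$-algebra $X$.
\item[(iii)] $|\BAR(I,\cO,-)|$ preserves all weak equivalences of $\cO$-algebras.
\end{itemize}
In symmetric spectra, these conditions force $\cO[t]\simeq *$ for all $t\geq2$.
\end{thm}

Thus in symmetric spectra some hypothesis on $X$ is needed for every homotopically nontrivial reduced operad. Over a field there is a dichotomy.

\begin{cor}\label{field}
Let $\cO$ be a reduced operad in graded vector spaces over any field $\kk$. If each $\cO[t]$ is projective over $\kk\Sigma_t$, then $\theta_X$ is an isomorphism for every $X$. Otherwise $|\BAR(I,\cO,-)|$ fails to preserve some weak equivalence between cofibrant algebras.
\end{cor}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:cells} analyzes cell algebras and proves the following statement, in which the operad and the right module are arbitrary.

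\begin{thm}\label{cofibrant}
Let $\cO$ be any operad in either context, $M$ any right $\cO$-module, and $X$ a cofibrant $\cO$-algebra. Then $|\BAR(M,\cO,X)|\to M\circ_\cO X$ is a weak equivalence. In the spectral context it is a level equivalence.
\end{thm}

In Section \ref{sec:derived} we construct the derived functors and prove Theorem \ref{main}. Cases (a) and (b) come from a result for arbitrary maps of operads.

\begin{thm}\label{change}
Let $f\colon\cO\to\cO'$ be a map of derivable operads and $f_*=\cO'\circ_\cO(-)$. Then $\LL f_*$ exists, and there is a natural map $\theta_X\colon\LL f_*(X)\to|\BAR(\cO',\cO,X)|$ in the homotopy category of $\C$. It is an isomorphism if $X$ is cofibrant, or if $\cO^{\circ n}\circ X$ is both $\cO$-regular and $\cO'$-regular for every $n\geq0$.
\end{thm}

The converse implications are proved in Section \ref{sec:converse}. Section \ref{sec:derivable} describes derivability by group homology, for operads with zero differential and for operads that are bounded below in each arity. For the remaining dg operads, Theorem \ref{sharp}(i)--(iii) still applies, but we give only a sufficient homological condition. The last assertion of Theorem \ref{all} rests on the following example, constructed in Section \ref{sec:smash}.

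\begin{prop}\label{smash}
There is a level equivalence $g\colon P\to Y$ of symmetric spectra such that, for any symmetric spectrum $N$, the map $N\wedge g\wedge g$ is a stable equivalence only if $N\simeq *$. In particular, the smash product of symmetric spectra does not preserve all stable equivalences.
\end{prop}

\subsection{Relationship to previous work}

Harper's theorem generalizes results of Basterra \cite{Ba} and Fresse \cite{Fr1}, and was extended to $R$-modules by Harper and Hess \cite{HH}. Kuhn and Pereira \cite[Section 2.4]{KP} prove the stable equivalence in Theorem \ref{cofibrant} when $\cO[0]=*$, the unit of $\cO$ is a cofibration, and $M$ is levelwise cofibrant. Without these assumptions, that stable equivalence can be extracted from Pereira's pushout-product theorem \cite[Theorem 1.1]{Pe} and its extension in \cite{KP}. So the spectral case of Theorem \ref{main}(a) should be regarded as essentially known, although the proof here is elementary and gives a level equivalence. The main new assertions are Theorem \ref{main} for all derivable operads over all rings, the criterion (c), and the converses in Theorems \ref{sharp} and \ref{all}.

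For chain complexes over a general ring, earlier work gives sufficient conditions for a model or semi-model structure on algebras: for example, that the operad be $\Sigma$-split \cite{Hi} or $\Sigma$-cofibrant \cite{Sp,Fr2}. See \cite{PS} for general admissibility and rectification criteria. All such operads are derivable, and the positive half of Corollary \ref{field} belongs to this classical range. Theorem \ref{sharp} also covers operads with torsion and operads with non-projective actions. Derivability over a field appears as a hypothesis in \cite{FC}, where it is called reflecting homotopy equivalences.

Several methods are borrowed. Degreewise freeness of cell algebras goes back to Quillen \cite{Q}. Proposition \ref{simplicial} is a version of the key step in the proof of \cite[Theorem 1.6]{H}, and the proof of Theorem \ref{change} follows Harper's strategy. Filtering an algebra so that its associated graded is trivial is a standard device; see \cite[Chapter 6]{GR}. We have not found Proposition \ref{smash} in the literature. It contrasts with the theorem of Sagave and Schwede \cite{SS} that the convolution product of $\mathcal{I}$-spaces preserves all weak equivalences.

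\section{Preliminaries on algebras and modules over operads}\label{sec:prelim}

This section collects the standard facts used below. We give $\Mod_R$ the positive flat stable or the positive stable model structure. Algebras over any operad in $\Mod_R$ then have the transferred model structure \cite{Hsp}, \cite[Section 7]{HH}. We give $\Ch_\kk$ and $\SymSeq$ their projective model structures.

Write $\otimes$ for the symmetric monoidal product of $\C$, and put
\[
M\circ V=\coprod_{t\geq0}M[t]\otimes_{\Sigma_t}V^{\otimes t},\qquad
\BAR(M,\cO,X)_n=M\circ\cO^{\circ n}\circ X .
\]
For a right $\cO$-module $M$, the object $M\circ_\cO X$ is the coequalizer of $M\circ\cO\circ X\rightrightarrows M\circ X$. Thus $M\circ_\cO(\cO\circ V)=M\circ V$ and $(N\circ\cO)\circ_\cO X=N\circ X$. Realization $|-|$ is the levelwise diagonal for spectra, and the direct sum totalization of the normalization for complexes.

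We use the following facts, often without mention; see \cite[Section 5.3]{HSS} and \cite[Sections 4 and 5]{H}.

\begin{prop}\label{standard}
In either context the following hold.
\begin{itemize}
\item[(a)] Consider a map from a monomorphism $A\to B$ to a monomorphism $A'\to B'$. If two of the maps $A\to A'$, $B\to B'$, $B/A\to B'/A'$ are weak equivalences, so is the third. Weak equivalences are closed under retracts, coproducts, and colimits of sequences of monomorphisms.
\item[(b)] Realization preserves colimits and monomorphisms. It takes objectwise weak equivalences and simplicial homotopy equivalences to weak equivalences.
\item[(c)] Any functor applied objectwise preserves simplicial homotopies. The augmentations $\BAR(\cO,\cO,X)\to X$ and $\BAR(M,\cO,\cO\circ V)\to M\circ V$ have extra degeneracies, and so are simplicial homotopy equivalences in $\C$.
\end{itemize}
\end{prop}

The generating cofibrations of $\Ch_\kk$ are the inclusions $S^{n-1}\to D^n$ of spheres in disks. Those of $\Mod_R$ have the form $A\wedge\partial\Delta[n]_+\to A\wedge\Delta[n]_+$ with $A$ finitely presentable. Those of $\SymSeq$ are obtained by applying the left adjoints $G_r$ of evaluation at $r\geq0$. In the chain context, the objects $G_rS^n$ and $G_rD^n$ are also called spheres and disks.

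\begin{defn}
A \emph{cell algebra} is the colimit of a sequence $X^0\to X^1\to\cdots$ in which $X^0$ is initial and $X^{m-1}\to X^m$ is a pushout of $\cO\circ i_m$, with $i_m$ a coproduct of generating cofibrations. A \emph{simplicial cell algebra} is defined in the same way, using the maps $i\cdot\Delta[z]$ of simplicial objects, where $i$ is a generating cofibration and $z\geq0$.
\end{defn}

The small object argument gives a natural acyclic fibration $X^c\to X$ from a cell algebra. Hence the cofibrant algebras are the retracts of cell algebras. Likewise, every simplicial algebra receives an objectwise acyclic fibration from a simplicial cell algebra.

A strong symmetric monoidal functor that preserves colimits commutes with $\circ$ and $\circ_\cO$. It also preserves colimits of algebras, since these are reflexive coequalizers of free algebras, formed in the underlying category.

We apply this to the following functors $(-)^\natural$. In the chain context, $(-)^\natural$ forgets the differential. In the spectral context there is one such functor for each $q\geq0$. It takes the $q$-simplices at every level, and lands in modules over the commutative monoid $R^\natural$ in symmetric sequences of pointed sets. Each $(-)^\natural$ turns every generating cofibration into the inclusion of a coproduct summand. Consequently, \emph{if $X$ is a cell algebra, then $X^\natural$ is a free $\cO^\natural$-algebra.}

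\section{Homotopical analysis of cell algebras}\label{sec:cells}

Here we prove Theorem \ref{cofibrant} and its analog for simplicial cell algebras. For spectra, the freeness just noted is enough. For complexes we also need a filtration.

\begin{prop}\label{filtration}
In the chain context, let $X$ be a cell algebra. Let $V_m$ be the cokernel of $i_m$, a sum of spheres, and put $V=\bigoplus_mV_m$. Then $M\circ_\cO X$ has an exhaustive well-ordered filtration by subcomplexes, natural in the right $\cO$-module $M$, whose associated graded is $M\circ V$.
\end{prop}

\begin{proof}
Forgetting differentials, we have $X=\cO\circ V$ and $M\circ_\cO X=M\circ V$. The differential of $X$ carries $V_m$ into $\cO\circ(V_1\oplus\dots\oplus V_{m-1})$. The differential of $M\circ_\cO X$ is $d_M+\partial$, where $\partial$ replaces one tensor factor $v$ by $dv$ and then applies the action of $\cO$ on $M$.

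Grade $M\circ V$ by the finitely supported sequences $\alpha=(\alpha_m)$, where $\alpha_m$ counts the factors from $V_m$. Put $\alpha<\beta$ if $\alpha_m<\beta_m$ at the largest index where the two differ. This is a well-ordering. The map $d_M$ preserves $\alpha$. Each term of $\partial$ lowers some $\alpha_m$ by one and leaves the later entries unchanged, so it lowers $\alpha$. The sums of the components of degree at most $\alpha$ therefore give the filtration.
\end{proof}

By transfinite induction, a map that respects such filtrations and is a quasi-isomorphism on associated gradeds is a quasi-isomorphism.

\begin{proof}[Proof of Theorem \ref{cofibrant}]
Passing to retracts, we may assume that $X$ is a cell algebra.

In the chain context, the augmented simplicial object $\BAR(M,\cO,X)\to M\circ_\cO X$ results from applying $(-)\circ_\cO X$ to the augmented simplicial right module $\BAR(M,\cO,\cO)\to M$. It is therefore filtered by Proposition \ref{filtration}. Since realization is exact and preserves colimits, the associated graded of the realized map is $|\BAR(M,\cO,\cO\circ V)|\to M\circ V$. This is a weak equivalence by Proposition \ref{standard}.

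In the spectral context, $X^\natural$ is free for each $q$. Hence $\BAR(M,\cO,X)^\natural\to(M\circ_\cO X)^\natural$ has an extra degeneracy for each $q$. At each level and arity, we thus have a map of bisimplicial sets that is a weak equivalence in the bar direction for every $q$. Its diagonal is a weak equivalence \cite[IV.1.7]{GJ}.
\end{proof}

\begin{prop}\label{simplicial}
Let $\cO$ be any operad and $W$ a simplicial cell algebra. Then each $W_n$ and $\pi_0W=\colim_{\Delta^{\mathrm{op}}}W$ are cell algebras. For every right $\cO$-module $M$, the map $|M\circ_\cO W|\to M\circ_\cO\pi_0W$ is a weak equivalence.
\end{prop}

\begin{proof}
Evaluation at $n$ and $\pi_0$ preserve colimits. They take $\cO\circ(i\cdot\Delta[z])$ to a coproduct of copies of $\cO\circ i$ and to $\cO\circ i$, respectively. This proves the first assertion.

The simplicial algebra $W^\natural$ is free on a simplicial object $V=\coprod_\gamma A_\gamma\cdot\Delta[z_\gamma]$, with one summand for each cell. The algebra $(\pi_0W)^\natural$ is free on $\pi_0V=\coprod_\gamma A_\gamma$. Each $\Delta[z]\to\Delta[0]$ is a simplicial homotopy equivalence, hence so are $V\to\pi_0V$ and $M^\natural\circ V\to M^\natural\circ\pi_0V$. In the spectral context we conclude by taking diagonals, as above.

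In the chain context, the simplicial operators and the augmentation take generators of stage $m$ to generators of stage $m$. They therefore respect the filtrations of Proposition \ref{filtration}. The associated graded of the map in question is $|M\circ V|\to M\circ\pi_0V$, which is a weak equivalence by the same homotopy.
\end{proof}

\section{Derived functors and simplicial bar constructions}\label{sec:derived}

We now prove Theorems \ref{change} and \ref{main}. In the chain context, the first task is to obtain homotopy invariance without a model structure on algebras. Consider the following condition on a symmetric sequence $M$.
\begin{itemize}
\item[$(*)$] The map $M\circ V\to M\circ(V\oplus D)$ is a weak equivalence whenever $V\in\C$ is a sum of spheres and $D\in\C$ is a sum of disks.
\end{itemize}

\begin{prop}\label{invariance}
In the chain context, and for either choice of $\C$, the following hold.
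\begin{itemize}
\item[(a)] If $\cO$ and a right $\cO$-module $M$ satisfy $(*)$, then $M\circ_\cO(-)$ preserves weak equivalences between cofibrant algebras.
\item[(b)] A symmetric sequence $M$ is derivable if and only if it satisfies $(*)$. In that case $M\circ(-)$ preserves weak equivalences between cofibrant objects of $\C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $A$ be a cell algebra with generators $V$, let $D$ be a sum of disks, and consider $j\colon A\to A'=A\amalg(\cO\circ D)$. Filter $M\circ_\cO A'$ as in Proposition \ref{filtration}, counting only the factors from $V$. The associated graded of $M\circ_\cO j$ is the map in $(*)$, so $M\circ_\cO j$ is a weak equivalence. By retracts, this holds for every cofibrant $A$. Taking $M=\cO$ shows that $j$ itself is a weak equivalence.

Now let $g\colon A\to B$ be a weak equivalence of cofibrant algebras, and put $F=H_*(M\circ_\cO-)$. Choose a surjection $D\to B$ from a sum of disks. This factors $g$ as $pj$, where $p\colon A'\to B$ is an acyclic fibration. So $p$ has a section $s$. Since $F(j)$ is bijective and $F(p)$ is surjective, $F(g)$ is surjective.

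This conclusion holds for every weak equivalence of cofibrant algebras, and so applies to $s$. As $F(p)F(s)=\mathrm{id}$, it follows that $F(s)$ is bijective. Hence so are $F(p)$ and $F(g)$.

(b) If $(*)$ holds, apply (a) with $\cO=I$; when $\C=\SymSeq$, restricting to arity $0$ then gives derivability. Conversely, suppose that $M$ is derivable. Then $(*)$ is immediate for $\C=\Ch_\kk$.

For $\C=\SymSeq$, consider an object $Y=\bigoplus_{r\geq0}G_r(Y_r)$. The symmetric group $\Sigma_b$ freely permutes the ordered decompositions of a set into $b$ nonempty blocks. Hence $(M\circ Y)[n]$ is, naturally in the $Y_r$, a direct sum of complexes
\[
\bigl(M[a+b]\otimes_{\Sigma_a}Y_0^{\otimes a}\bigr)\otimes Y_{r_1}\otimes\dots\otimes Y_{r_b},
\qquad r_i\geq1,\quad\textstyle\sum_i r_i=n.
\]
Each of these is a natural summand of $M\circ(Y_0\oplus Y_{r_1}\oplus\dots\oplus Y_{r_b})$, formed in $\Ch_\kk$. So $M\circ Y$ is invariant under quasi-isomorphisms of cofibrant complexes $Y_r$, which gives $(*)$.
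\end{proof}

Let $f\colon\cO\to\cO'$ be a map of derivable operads. Then $f_*$ preserves weak equivalences between cofibrant algebras. This is Proposition \ref{invariance} in the chain context, and in the spectral context $f_*$ is left Quillen. It follows that $X\mapsto f_*(X^c)$ is the total left derived functor of $f_*$ for the localizations at the weak equivalences \cite[Theorem 2.2.8]{Ri}.

Abbreviate $B(X)=|\BAR(\cO',\cO,X)|$. Using Theorem \ref{cofibrant}, we define $\theta_X$ to be the zig-zag
\[
f_*(X^c)\xleftarrow{\ \simeq\ }B(X^c)\longrightarrow B(X).
\]

\begin{prop}\label{test}
Let $Y\to X$ be a weak equivalence with $Y$ cofibrant. Then $\theta_X$ is an isomorphism if and only if $B(Y)\to B(X)$ is a weak equivalence.
\end{prop}

\begin{proof}
Lift $Y\to X$ to a weak equivalence $Y\to X^c$. Since $f_*$ takes this lift to a weak equivalence, so does $B$, by Theorem \ref{cofibrant}.
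\end{proof}

\begin{proof}[Proof of Theorem \ref{change}]
If $X$ is cofibrant, take $Y=X$ in Proposition \ref{test}.

For the second case, let $Z=\BAR(\cO,\cO,X)$. Choose an objectwise acyclic fibration $W\to Z$ from a simplicial cell algebra, and put $Y=\pi_0W$. The maps $|W|\to|Z|\to X$ are weak equivalences. So is $|W|\to Y$, by Proposition \ref{simplicial} with $M=\cO$. Hence $Y\to\pi_0Z=X$ is a weak equivalence from a cofibrant algebra. By Proposition \ref{test}, it suffices to show that the top and side maps of the commutative square
\[
\begin{array}{ccc}
|B(W)|&\longrightarrow&|B(Z)|\\
\downarrow&&\downarrow\\
B(Y)&\longrightarrow&B(X)
\end{array}
\]
are weak equivalences.

For the side maps, interchange the two realizations and fix the bar degree $p$. On the left, apply Proposition \ref{simplicial} with $M=\cO'\circ\cO^{\circ p}\circ\cO$. On the right, apply the functor $\cO'\circ\cO^{\circ p}\circ(-)$ to the simplicial homotopy equivalence $Z\to X$ in $\C$.

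For the top map, fix $n$ and write $Z_n=\cO\circ V$, where $V=\cO^{\circ n}\circ X$. The maps $B(W_n)\to f_*W_n$ and $B(Z_n)\to f_*Z_n$ are weak equivalences, because $W_n$ is cofibrant and $Z_n$ is free. Since $V$ is $\cO$-regular, $\cO\circ cV\to Z_n$ is a weak equivalence. It lifts to a weak equivalence $\cO\circ cV\to W_n$ of cofibrant algebras. Applying $f_*$ gives maps
\[
\cO'\circ cV\xrightarrow{\ \simeq\ }f_*W_n\longrightarrow f_*Z_n=\cO'\circ V ,
\]
whose composite is a weak equivalence because $V$ is $\cO'$-regular. So $f_*W_n\to f_*Z_n$ is a weak equivalence, and hence so is $B(W_n)\to B(Z_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operad $I$ is derivable and every object is $I$-regular. So everything except (c) is Theorem \ref{change} for the augmentation.

For (c), let $\C^{\mathbb N}$ be the category of sequences $Y_0\to Y_1\to\cdots$ in $\C$, with the Day convolution product. Let $F_w\colon\C\to\C^{\mathbb N}$ be left adjoint to evaluation at $w$, so that $F_aV\otimes F_bV'=F_{a+b}(V\otimes V')$. Consider the functors $\colim$ and $\gr$ from $\C^{\mathbb N}$ to $\C$, where $\gr Y=\coprod_wY_w/Y_{w-1}$ and $Y_{-1}=*$. Both preserve colimits, are strong symmetric monoidal, and take $F_wV$ to $V$.

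Since $\cO$ is reduced, $F_1X$ is an $\cO$-algebra in $\C^{\mathbb N}$. Its colimit is $X$, and $\gr F_1X$ is the trivial algebra $X_{\mathrm{triv}}$ on the underlying object of $X$. Apply the small object argument to the maps $\cO\circ F_w(i)$, for $w\geq0$ and $i$ a generating cofibration. We obtain an algebra map $Y\to F_1X$ that is an acyclic fibration at each $w$, and such that $\colim Y$ and $\gr Y$ are cell algebras.

The algebra $Y^\natural$ is free on an object of the form $\coprod_wF_wV_w$. For any symmetric sequence $N$, the object $(N\circ Y)^\natural$ therefore has this form as well, so $N\circ Y$ is a sequence of monomorphisms. The same is true of $N\circ F_1X$. Hence $Y$, $F_1X$, $B(Y)$ and $B(F_1X)$ are all sequences of monomorphisms. In particular, $\colim Y\to X$ and $\gr Y\to X_{\mathrm{triv}}$ are weak equivalences.

By hypothesis and Proposition \ref{test}, the map $B(\gr Y)\to B(X_{\mathrm{triv}})$ is a weak equivalence. It is the associated graded of $B(Y)\to B(F_1X)$. By induction on $w$, the latter is a weak equivalence at every stage, and therefore on colimits. Thus $B(\colim Y)\to B(X)$ is a weak equivalence, and Proposition \ref{test} applies.
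\end{proof}

\section{Necessity of the hypotheses}\label{sec:converse}

In this section we prove the equivalence of (i)--(iii) in Theorems \ref{sharp} and \ref{all}. Throughout, $\cO$ is reduced and $B=|\BAR(I,\cO,-)|$. We use an auxiliary grading by positive \emph{weights}, which add under $\otimes$. If $V$ is placed in weight $1$, then the weight $w$ part of $\cO\circ V$ is
\[
T_w(V)=\cO[w]\otimes_{\Sigma_w}V^{\otimes w},\qquad T_1(V)=V.
\]
A map that preserves weights is a weak equivalence if and only if it is one in each weight.

\begin{proof}[Proof of Theorem \ref{sharp}, equivalence of {\rm(i)--(iii)}]
Conditions (ii) and (iii) are equivalent by Theorem \ref{cofibrant}, and (i) implies (ii) by Proposition \ref{invariance}.

Assume (ii), and let $g\colon V\to V'$ be a weak equivalence of cofibrant objects. We show by induction that each $T_w(g)$ is a weak equivalence. Let $w\geq2$, and suppose this is known in smaller weights. Apply the small object argument in weight-graded algebras, using only generating cofibrations placed in weights at least $w$. This gives a factorization
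\[
\cO\circ V\longrightarrow Y\xrightarrow{\ p\ }\cO\circ V'
\]
in which $p$ is an acyclic fibration in weights at least $w$. Here $Y$ is cofibrant, and $Y^\natural$ is free on $V^\natural\oplus E$ with $E$ concentrated in weights at least $w$.

Because $\cO$ is reduced, $Y$ agrees with $\cO\circ V$ in weights less than $w$, and there is an exact sequence of complexes
\[
0\longrightarrow T_w(V)\longrightarrow Y_w\longrightarrow(QY)_w\longrightarrow0.
\]
By the induction hypothesis, $p$ is a weak equivalence in all weights. By (ii), so is $QY\to V'$. As $V'$ lies in weight $1$, the complex $(QY)_w$ is acyclic. Hence both maps $T_w(V)\to Y_w\to T_w(V')$ are weak equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}, equivalence of {\rm(i)--(iii)}]
If (i) holds, then $\cO$ is derivable and every object is $\cO$-regular, so (ii) follows from Theorem \ref{main}(b). Naturality of $\theta$ shows that (ii) implies (iii).

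Assume (iii), and let $g\colon V\to V'$ be any weak equivalence. Let $w\geq2$, and suppose that $T_t(g)$ is a weak equivalence for $t<w$. Let $A(V)=\coprod_{t<w}T_t(V)$ be the quotient algebra of $\cO\circ V$ by the weights at least $w$. Then $A(g)$ is a weak equivalence, and hence so is $B(A(g))$.

Decompose the weight $w$ part of $\cO^{\circ n}\circ(\cO\circ V)$ according to the number of tensor factors from $\cO\circ V$. The summand with one factor is $T_w(V)$, because $\cO$ is reduced. As $n$ varies, these summands form a constant simplicial subobject. The other summands involve only factors of weight less than $w$, and they make up the weight $w$ part of $\cO^{\circ n}\circ A(V)$. Realizing, we obtain a natural sequence
\[
T_w(V)\longrightarrow B(\cO\circ V)_w\longrightarrow B(A(V))_w
\]
consisting of a monomorphism and its quotient.

The middle term is weakly trivial, since $B(\cO\circ V)\simeq V$ lies in weight $1$. The right-hand term takes $g$ to a weak equivalence. By Proposition \ref{standard}(a), so does $T_w$. Induction on $w$ gives (i).
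\end{proof}

\section{Derivable operads in chain complexes over a commutative ring}\label{sec:derivable}

This section identifies derivability in terms of group homology, completing the proofs of Theorem \ref{sharp} and Corollary \ref{field}. A symmetric sequence is derivable if and only if each of its arities is. So we fix $G=\Sigma_t$ and a complex $M$ of right $\kk G$-modules. By Proposition \ref{invariance}(b), we must decide when $(*)$ holds in $\Ch_\kk$. Passing to filtered colimits, we may take the sums in $(*)$ to be finite.

A \emph{lattice} is a $\ZZ G$-module that is finitely generated and free over $\ZZ$. We use the following results of Nakayama and Rim \cite[Chapter IX]{Se}.
\begin{itemize}
\item Induced modules are cohomologically trivial.
\item The tensor product of a cohomologically trivial module with a lattice is cohomologically trivial.
\item A module is cohomologically trivial if the Tate cohomology of each Sylow subgroup vanishes in two consecutive degrees.
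\end{itemize}

\begin{prop}\label{ct}
If each $M_n$ is cohomologically trivial, then $M$ is derivable.
\end{prop}

\begin{proof}
The finite sums $V$ and $D$ in $(*)$ come from complexes $V_\ZZ$ and $D_\ZZ$ over $\ZZ$. We have $(V_\ZZ\oplus D_\ZZ)^{\otimes t}=V_\ZZ^{\otimes t}\oplus L$, where $L$ is a bounded acyclic complex of lattices. We must show that $M\otimes_GL$ is acyclic.

For any lattice $L'$ and $i>0$, we have $\Tor_i^{\ZZ G}(M_n,L')=H_i(G;M_n\otimes L')=0$. The cycles of $L$ are lattices, so each $M_n\otimes_GL$ is acyclic. Since $L$ is bounded, the total complex is acyclic too.
\end{proof}

A \emph{Young subgroup} of $G$ is a subgroup $H=\Sigma_{a_1}\times\dots\times\Sigma_{a_r}$ with $\sum_i a_i=t$. A \emph{sign character} $\chi$ of $H$ is the product of the signs of some of its factors, regarded as a $\ZZ H$-module of rank one. Let $E\to\ZZ$ be a free resolution over $\ZZ G$.

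\begin{thm}\label{bounded}
Suppose that $M$ is bounded below. Then $M$ is derivable if and only if the map from homotopy orbits to orbits
\[
(M\otimes E)\otimes_H\chi\longrightarrow M\otimes_H\chi
\]
is a quasi-isomorphism for every Young subgroup $H$ and every sign character $\chi$.
\end{thm}

\begin{proof}
Let $N$ be the cone of $M\otimes E\to M$. It is acyclic and bounded below. The complex $M\otimes E$ is degreewise induced, and hence derivable by Proposition \ref{ct}. So $M$ is derivable if and only if $N$ is. The condition in the theorem says that every $N\otimes_H\chi$ is acyclic.

Suppose this condition holds, and let $V$ be a finite sum of spheres and disks. Filter $N\otimes_GV^{\otimes t}$ by the degree in $V^{\otimes t}$. The filtration is finite, and its layers are sums of shifts of the complexes $N\otimes_H\chi$. So $N\otimes_GV^{\otimes t}$ is acyclic, and $(*)$ holds for $N$.

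Conversely, suppose that $N$ is derivable. We show that $N\otimes_H\chi$ is acyclic by induction on the order of $H$. For trivial $H$ this is the acyclicity of $N$. Otherwise write $H=\Sigma_a\times H'$ with $a\geq2$, fix a sign character $\chi'$ of $H'$, and put
\[
h_i(n)=H_i\bigl(N\otimes_H(\sgn^n\otimes\chi')\bigr).
\]
Let $D$ be the disk with generators $u$ in degree $n+1$ and $du$ in degree $n$. Let $V$ have one sphere for each factor of $H'$, in odd degree exactly when $\chi'$ involves the sign of that factor. Consider the summand of $N\otimes_G(D\oplus V)^{\otimes t}$ with $a$ tensor factors from $D$, and with the multiplicities of the spheres prescribed by $H'$. By $(*)$ it is acyclic.

Filter this summand by the number $j$ of factors equal to $u$. The $j$th layer is the complex of orbits of $N$ under $\Sigma_j\times\Sigma_{a-j}\times H'$, twisted by a sign character and shifted by $na+j+c$, where $c$ does not depend on $j$. For $0<j<a$ the layer is acyclic by induction. The connecting homomorphism from layer $a$ to layer $0$ is therefore an isomorphism, and it gives
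\[
h_i(n)\cong h_{i-(a-1)}(n+1)\qquad\text{for all $i$ and $n$.}
\]
Iterating, $h_i(n)\cong h_{i-m(a-1)}(n+m)$ for all $m\geq0$. This group vanishes for large $m$, since $a\geq2$ and $N$ is bounded below.
\end{proof}

\begin{prop}\label{module}
A $\kk G$-module $M$, placed in a single degree, is derivable if and only if it is cohomologically trivial.
\end{prop}

\begin{proof}
One direction is Proposition \ref{ct}. Suppose that $M$ is derivable. By Theorem \ref{bounded}, $H_i(H;M)=0$ for all $i>0$ and all Young subgroups $H$. The $\ZZ G$-module $T=(\ZZ^t)^{\otimes t}$ is a sum of permutation modules $\ZZ[G/H]$ with $H$ Young. Hence $\Tor_i^{\ZZ G}(M,T)=0$ for $i>0$.

The integral Schur algebra $A=\operatorname{End}_{\ZZ G}(T)$ has finite global dimension $d$ \cite{AB}; see also \cite{To}. Let $A$ act on $T$ from the right, and let $e\in A$ be the projection onto a summand $\ZZ G$ of $T$. Then $eAe\cong\ZZ G$ and $eA\cong T$.

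Given a $\ZZ G$-module $L$, take a projective resolution of the $A$-module $Ae\otimes_{eAe}L$ of length at most $d$, and multiply it by $e$. The result is a resolution of $L$, of length at most $d$, by summands of sums of copies of $T$. Thus $\Tor_i^{\ZZ G}(M,L)=0$ for $i>d$. Taking $L=\ZZ[G/K]$ shows that $H_i(K;M)=0$ for $i>d$ and every subgroup $K$. Hence $M$ is cohomologically trivial.
\end{proof}

A complex with zero differential is derivable if and only if each of its homogeneous components is. So Proposition \ref{module} gives the equivalence of (i) and (iv) in Theorem \ref{sharp}.

\begin{proof}[Proof of Corollary \ref{field}]
If each $\cO[t]$ is projective, then $\cO\circ(-)$ preserves all quasi-isomorphisms by the K\"unneth theorem, and Theorem \ref{all} applies.

Otherwise $\kk$ has characteristic $p>0$, and some component $M$ of some $\cO[t]$ is not free over a Sylow $p$-subgroup $K$ of $\Sigma_t$. Since the augmentation ideal of $\kk K$ is nilpotent, this means that $H_1(K;M)\neq0$. So condition (iv) of Theorem \ref{sharp} fails, and hence so does (iii).
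\end{proof}

\begin{rem}
The results of this section do not require the operad to be reduced. They show that if an operad in $\kk$-modules has the transferred model structure on its dg algebras, as assumed in \cite[Section 7]{H}, then each $\cO[t]$ is cohomologically trivial. Over a field, such an operad must be $\Sigma$-projective.
\end{rem}

\section{Smash products of non-flat symmetric spectra}\label{sec:smash}

It remains to prove Proposition \ref{smash} and the last assertion of Theorem \ref{all}. In this section $F_m$ denotes the left adjoint of evaluation of a symmetric spectrum at level $m$.

\begin{proof}[Proof of Proposition \ref{smash}]
The $q$-simplices of $\Delta[1]$ are totally ordered pointwise, and the simplicial operators preserve $\leq$. With $S^1=\Delta[1]/\partial\Delta[1]$, write the non-base simplices of $(F_0S^1)_m=S^1\wedge S^m$ as $(x;s_1,\dots,s_m)$. Let $K_m$ consist of the base point and the simplices such that
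\[
s_i=x\ \text{ for some $i$},\qquad\text{or}\qquad s_i\leq x\ \text{ for at least two values of $i$}.
\]
This condition is preserved by simplicial operators, by permuting the $s_i$, and by adjoining further coordinates. So $K$ is a subspectrum. Put $Y=F_0S^1/K$.

The realization of $Y_m$ is the one-point compactification of the disjoint union of the following nonempty open convex subsets of $(0,1)^{m+1}$:
\[
C_0=\{x<s_i\text{ for all }i\},\qquad C_j=\{s_j<x<s_i\text{ for all }i\neq j\}\quad(1\leq j\leq m).
\]
It is therefore a wedge of $m+1$ spheres of dimension $m+1$.

Let $T\subset Y_1$ consist of the base point and the simplices $(x;s)$ with $s<x$, so that $T\cong\Delta[2]/\partial\Delta[2]$. Let $e\colon F_1T\to Y$ be adjoint to the inclusion. Put $P=F_0S^1\vee F_1T$, and let $g\colon P\to Y$ be given by the quotient map and $e$.

We claim that $g$ is a level equivalence. At level $0$ it is an isomorphism. For $m\geq1$, the space $|P_m|$ is also a wedge of $m+1$ spheres of dimension $m+1$. The sphere coming from $F_0S^1$ is the compactification of the whole open cube, and it collapses with degree $\pm1$ onto each $C_j^+$. The $j$th sphere of $(F_1T)_m$ is the compactification of $\{s_j<x\}$, and it collapses onto $C_j^+$ alone, again with degree $\pm1$. So $g_m$ is a homology isomorphism of simply connected spaces, which proves the claim.

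Next we show that $e\wedge e\colon F_2(T\wedge T)\to Y\wedge Y$ is the constant map. The spectrum $Y\wedge Y$ is the quotient of $F_0(S^1\wedge S^1)$ in which $(x,x';s_1,\dots,s_m)$ is collapsed whenever $(x;s_1,\dots,s_m)$ or $(x';s_1,\dots,s_m)$ lies in $K_m$. The adjoint of $e\wedge e$ sends $((x;s_1),(x';s_2))$ to $(x,x';s_1,s_2)$, where $s_1<x$ and $s_2<x'$. Both $s_1$ and $s_2$ lie below the larger of $x$ and $x'$, so this simplex is collapsed.

Thus $N\wedge g\wedge g$ is constant on the wedge summand $N\wedge F_2(T\wedge T)$ of its domain. If it is a stable equivalence, that summand is stably trivial. The spectrum $F_2(T\wedge T)$ is cofibrant and stably equivalent to $F_0S^2$, and smashing with a cofibrant spectrum preserves stable equivalences \cite[5.3.10]{HSS}. So the summand is stably equivalent to $\Sigma^2N$, and $N\simeq*$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{all}]
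Suppose that $\cO\circ(-)$ preserves all stable equivalences of symmetric spectra; if $\C=\SymSeq$, this follows from (i) by restricting to arity $0$. Let $t\geq2$. The spectrum $\cO[t]\wedge V_1\wedge\dots\wedge V_t$ is a natural wedge summand of $\cO\circ(V_1\vee\dots\vee V_t)$. Take the map $g$ in the first two variables and the identity of $S$ in the others. Then $\cO[t]\wedge g\wedge g$ is a stable equivalence, so $\cO[t]\simeq*$ by Proposition \ref{smash}.
\end{proof}

\end{document}
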